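\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\len}{len}

\title{Coarsely Helly Groups and Cyclic Amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove a splitting theorem for central elements of groups that act
  geometrically on injective metric spaces.  We use it to show that an
  amalgam of two Helly groups over an infinite cyclic subgroup need
  not be Helly, even virtually, answering a question of Chalopin,
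  Chepoi, Genevois, Hirai and Osajda.  Our amalgam has a coarsely
  Helly Cayley graph, so it also gives a negative answer to the
  question of whether every coarsely Helly group is Helly.  We obtain
  further examples, including fundamental groups of closed aspherical
  $5$-manifolds, by determining which central products of central
  extensions of hyperbolic groups are Helly.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A connected graph is \emph{coarsely Helly} if there is a $\delta \ge 0$
such that pairwise intersecting balls always acquire a common vertex
when their radii are increased by $\delta$.  It is \emph{Helly} if we
may take $\delta = 0$.  A group is \emph{(coarsely) Helly} if it acts
geometrically on a locally finite (coarsely) Helly graph.  Hyperbolic
groups, cocompactly cubulated groups and weak Garside groups of finite
type are Helly \cite{Lang, CCGHO, HO}.  Helly groups are biautomatic
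and they are \emph{injective}, meaning that they act geometrically on
proper injective metric spaces \cite{CCGHO}.

We address two questions about these groups.  The first concerns
combination theorems.  The class of Helly groups is closed under direct
products and under amalgamation over finite subgroups \cite{CCGHO}, and
Osajda and Valiunas proved that a group that is hyperbolic relative to
Helly groups is Helly \cite{OV}.  Chalopin, Chepoi, Genevois, Hirai and
Osajda asked whether an amalgam of two Helly groups over an infinite
cyclic subgroup is Helly \cite[Problem~9.2]{CCGHO}.

The second question is whether every coarsely Helly group is Helly
\cite[Section~13]{Haettel}.  This holds when the coarsely Helly graph
has stable intervals \cite{CCGHO}.  It fails if graphs are replaced by
arbitrary metric spaces: Hughes and Valiunas constructed a lattice in
the product of a hyperbolic plane and a tree that is not biautomatic
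\cite{HV}.  Their example does not settle the question for graphs.

Our main result answers both questions with one group.

\begin{mainthm}[Theorem~\ref{thm:amalgam}]
  \label{main:amalgam}
  There is a torsion-free group $G$ with the following properties.
  \begin{enumerate}
  \item $G$ is an amalgam of two Helly groups over an infinite cyclic
    subgroup.
  \item The Cayley graph of $G$ with respect to some finite generating
    set is coarsely Helly.
  \item No finite index subgroup of $G$ is injective.  In particular,
    no finite index subgroup of $G$ is Helly.
  \end{enumerate}
\end{mainthm}

The group is easy to describe.  Let $U$ be the fundamental group of the
unit tangent bundle of a closed orientable hyperbolic surface and let
$c$ generate its center.  Then
$G = \bigl((U \times \Z) * F\bigr) *_{\gen{c}} U$, where $F$ is a free
group of suitable finite rank.  The free factor serves only to turn a
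graph with several orbits of vertices into a Cayley graph.

For a natural family of central extensions we determine exactly when
the two notions differ.

\begin{mainthm}[Theorem~\ref{thm:products}]
  \label{main:products}
  Let $H_1, \ldots, H_m$ be hyperbolic groups, let
  $e_i \in H^2(H_i;\Z)$ and let $E$ be the central extension of
  $H_1 \times \cdots \times H_m$ by $\Z$ with Euler class
  $e_1 + \cdots + e_m$.  Then $E$ is coarsely Helly.  Moreover, the
  following are equivalent.
  \begin{enumerate}
  \item $E$ is Helly.
  \item Some finite index subgroup of $E$ is injective.
  \item At most one of the $e_i$ has infinite order.
  \end{enumerate}
\end{mainthm}

Since these groups are coarsely Helly, an obstruction to their being
Helly must use more than the coarse geometry of injective spaces.  Ours
uses local compactness.  In a $\mathrm{CAT}(0)$ group, every central
element of infinite order survives under some homomorphism to $\R$
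\cite[Theorem~II.6.12]{BH}.  This is false for injective groups, but we
show that it can fail only at a corner of the norm given by stable
translation length.

\begin{mainthm}[Theorem~\ref{thm:split}]
  \label{main:split}
  Let $G$ act geometrically on a proper injective metric space.  Let
  $C < A$ be finitely generated free abelian subgroups such that $C$ is
  central, $G/C$ is nonelementary hyperbolic and $A/C$ is infinite.  If
  the stable norm on $A \otimes \R$ is differentiable at a nontrivial
  $z \in C$ then some homomorphism $G \to \R$ is nonzero on $z$.
\end{mainthm}

Thus nonsplit central extensions force the stable norm to have corners.
On the other hand, by a theorem of Hoda \cite{Hoda}, the unit ball of
this norm on a maximal periodic flat is a cube.  In our examples the
corners that are forced do not fit on a cube.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects background on coarse injectivity and
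central extensions.  In Section~\ref{sec:min} we study minimal sets and
stable norms of abelian subgroups.  In Section~\ref{sec:split} we prove
Theorem~\ref{main:split}.  In Section~\ref{sec:hyp} we show that
central extensions of hyperbolic groups by $\Z$ are Helly.  In
Section~\ref{sec:graphs} we construct our coarsely Helly graphs.
Theorems~\ref{main:amalgam} and~\ref{main:products} are proved in
Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

In this section we fix terminology and record some standard facts.  An
action is \emph{geometric} if it is a proper cocompact action by
isometries on a proper metric space.

\subsection{Coarse injectivity}

A family of points $x_i$ and radii $r_i \ge 0$ in a metric space $X$ is
\emph{compatible} if $d(x_i,x_j) \le r_i + r_j$ for all $i$ and $j$.
The space $X$ is \emph{coarsely injective} if there is a $\delta$ such
that every compatible family admits a point $x$ with
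$d(x,x_i) \le r_i + \delta$ for all $i$.  It is \emph{injective} if we
may take $\delta = 0$.  A graph is coarsely Helly if and only if its
vertex set is coarsely injective.  Injective spaces are geodesic, and a
nonempty intersection of closed balls in an injective space is
injective.

A \emph{rough isometry} is a map that changes distances by a bounded
amount and has coarsely dense image.  Coarse injectivity is preserved
by rough isometries and by finite $\ell^\infty$-products.  A space is
\emph{roughly geodesic} if any two points are joined by a map from an
interval that changes distances by a uniformly bounded amount.  The
first assertion of the next lemma is due to Chepoi and Estellon
\cite{CE} and to Lang \cite{Lang}.

\begin{lem}
  \label{lem:hyp}
  Let $(Y,d)$ be a roughly geodesic Gromov hyperbolic space.  Then $Y$
  and the $\ell^1$-product $Y \times \R$ are coarsely injective.
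\end{lem}
\begin{proof}
  Choose $\kappa$ so that
  \[ d(x,y) + d(v,w) \le \max\{d(x,v) + d(y,w),\, d(x,w) + d(y,v)\} + 4\kappa \]
  for all $x,y,v,w \in Y$.  Let $(x_i,r_i)_i$ be compatible, fix
  $o \in Y$ and let $m = \sup_i (d(o,x_i) - r_i)$, which is finite.  If
  $m \le 1$ then $o$ is the required point.  Otherwise choose $i$
  realizing $m$ to within $1$, and choose $y$ on a rough geodesic from
  $o$ to $x_i$ with $d(o,y) = m + O(1)$ and $d(y,x_i) = r_i + O(1)$.
  For every $j$ the displayed inequality gives
  $d(y,x_j) + d(o,x_i) \le m + r_i + r_j + O(1)$, so
  $d(y,x_j) \le r_j + O(1)$.

  Now let $\bigl((x_i,t_i),r_i\bigr)_i$ be compatible in $Y \times \R$.
  For each pair $i,j$, possibly equal, let
  $L_{ij} = r_i + r_j + 2\kappa - d(x_i,x_j)$.  Since
  $L_{ij} \ge |t_i - t_j|$, the set of $t$ with
  $|t - t_i| + |t - t_j| \le L_{ij}$ is the closed interval $I_{ij}$ of
  length $L_{ij}$ centered at $(t_i + t_j)/2$.  Given $i,j,k,l$ we may
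  assume, after exchanging $k$ and $l$, that
  $d(x_i,x_j) + d(x_k,x_l) \le d(x_i,x_k) + d(x_j,x_l) + 4\kappa$.
  Then $L_{ij} + L_{kl} \ge |t_i - t_k| + |t_j - t_l|$, so $I_{ij}$
  meets $I_{kl}$.  Hence all of these intervals share a point $t$.  The
  family $(x_i, r_i + \kappa - |t - t_i|)_i$ is compatible in $Y$, and
  the first assertion finishes the proof.
\end{proof}

A graph is a \emph{tree of pieces} if it is a union of connected
subgraphs, called pieces, such that the bipartite incidence graph of
vertices and pieces is a tree.

\begin{lem}
  \label{lem:tree}
  A locally finite tree of pieces is coarsely Helly if its pieces are
  coarsely Helly with a uniform constant.
\end{lem}
\begin{proof}
  By local finiteness it suffices to consider finitely many pairwise
  intersecting balls $B(x_i,r_i)$.  The vertices of such a ball and the
  pieces that it meets span a subtree of the incidence tree.  These
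  subtrees pairwise intersect, so some piece $P$ meets every ball.  Let
  $x'_i$ be the vertex of $P$ nearest to $x_i$.  If $x'_i \neq x'_j$
  then every path from $x_i$ to $x_j$ passes through both.  So the
  family $\bigl(x'_i, r_i - d(x_i,x'_i)\bigr)_i$ is compatible in $P$,
  and we apply the hypothesis to $P$.
\end{proof}

We will also need the discrete injective hull.  See \cite{CCGHO} or
\cite{Haettel} for a proof and for its history.

\begin{thm}
  \label{thm:hull}
  Let $\rho$ be an integer-valued metric on a set $Y$.  Consider the
  functions $e \colon Y \to \Z$ such that
  $e(y) = \max_{x \in Y} \bigl(\rho(x,y) - e(x)\bigr)$ for all
  $y \in Y$, and join two of them by an edge when their supremum
  distance is $1$.  The resulting graph is Helly.
\end{thm}

Any such $e$ is nonnegative and $1$-Lipschitz and satisfies
$|e(x) - \rho(x,y)| \le e(y)$.

\subsection{Central extensions}

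By an \emph{extension} of a finitely generated group $B$ we mean a
central extension
\[ 1 \to \gen{c} \to E \to B \to 1 \]
with $\gen{c}$ infinite cyclic.  We write $\bar g$ for the image in $B$
of $g \in E$.  The extension is \emph{twisted} if every homomorphism
$E \to \R$ vanishes on $c$.  When $B$ is hyperbolic, this holds if and
only if the Euler class has infinite order, and it forces $B$ to be
nonelementary.

\begin{lem}
  \label{lem:transfer}
  If $E$ is twisted and $E_0 < E$ has finite index then every
  homomorphism $E_0 \to \R$ vanishes on $E_0 \cap \gen{c}$.
\end{lem}
\begin{proof}
  The transfer homomorphism from $E$ to the abelianization of $E_0$
  sends each $z \in E_0 \cap \gen{c}$ to the class of $z^{[E:E_0]}$.
\end{proof}

If $E_1$ and $E_2$ are extensions of $B_1$ and $B_2$ then the central
product $E_1 \circ E_2 = (E_1 \times E_2)/\gen{(c,c^{-1})}$ is an
extension of $B_1 \times B_2$, whose Euler class is the sum of the two
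Euler classes.  The amalgam $E_1 *_{\gen{c}} E_2$ is an extension of
$B_1 * B_2$.  We write $E[N]$ for the extension of $B$ obtained by
adjoining to $E$ a central $N$th root of $c$.  It contains $E$ with
index $N$, and its formation commutes with the two operations above.

\section{Minimal sets and stable norms}
\label{sec:min}

In this section $G$ acts geometrically on an injective metric space
$X$.  We show that abelian subgroups have injective minimal sets and we
describe their stable norms.  The first lemma is essentially Sine's
argument on approximate fixed points \cite{Sine}.  Compare also the
flat torus theorem of Descombes and Lang \cite{DL}.

The \emph{stable length} of $g \in G$ is $\ell(g) = \lim_n d(x,g^nx)/n$.
It does not depend on $x$ and is at most $d(x,gx)$.  For a subgroup
$A < G$ let
\[ \Min(A) = \{x \in X : d(x,ax) = \ell(a) \text{ for all } a \in A\}. \]

\begin{lem}
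  \label{lem:sine}
  Let $(x_i,r_i)_i$ be a nonempty compatible family in $X$, let
  $J = \bigcap_i B(x_i,r_i)$ and let $J^+ = \bigcap_i B(x_i,r_i+r)$,
  where $r \ge 0$.  If $gJ \subseteq J^+$ then $d(x,gx) \le r$ for some
  $x \in J$.
\end{lem}
\begin{proof}
  We construct, by transfinite induction, a $1$-Lipschitz map
  $\pi \colon J^+ \to J$ that moves points by at most $r$.  To define
  $\pi(y)$, intersect the balls $B(x_i,r_i)$, the ball $B(y,r)$ and the
  balls $B\bigl(\pi(y'),d(y,y')\bigr)$ for the points $y'$ already
  treated.  These form a compatible family.  Now $\pi \circ g$ is a
  $1$-Lipschitz self-map of the bounded injective space $J$, and every
  such map has a fixed point $x$ \cite{Baillon}.  Then
  $d(x,gx) = d\bigl(\pi(gx),gx\bigr) \le r$.
\end{proof}

\begin{prop}
  \label{prop:min}
  Let $A < G$ be a finitely generated abelian subgroup.  Then $\Min(A)$
  is nonempty and injective, and the centralizer $Z_G(A)$ acts
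  geometrically on it.
\end{prop}
\begin{proof}
  We use the following consequence of compactness.  Suppose that a
  subgroup of $G$ preserves each term of a decreasing sequence of
  nonempty closed injective subspaces of $X$ and acts cocompactly on
  the first.  Then the intersection of the sequence is nonempty and
  injective.

  Let $g \in G$, let $r > \ell(g)$ and let
  $X_r = \{x : d(x,gx) \le r\}$.  Fix $o \in X$ and choose $K$ with
  $d(o,g^no) \le r|n| + K$ for all $n \in \Z$.  Lemma~\ref{lem:sine}
  applies to the family $(g^no, r|n| + K)_n$, so $X_r$ is nonempty.  It
  also applies to every compatible family with centers in $X_r$, so
  $X_r$ is injective.  Let $D$ be a compact set with $GD = X$.  If $hD$
  meets $X_r$ then $h^{-1}gh$ belongs to a fixed finite set, so $h$
  belongs to one of finitely many right cosets of $Z_G(g)$.  Thus
  $Z_G(g)$ acts cocompactly on $X_r$.  Letting $r$ decrease to
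  $\ell(g)$, we see that $\{x : d(x,gx) = \ell(g)\}$ is nonempty and
  injective and that $Z_G(g)$ acts geometrically on it.

  Enumerate $A$ as $a_1, a_2, \ldots$.  By induction, the set of $x$
  with $d(x,a_ix) = \ell(a_i)$ for all $i \le k$ is nonempty and
  injective, and the centralizer of $\{a_1, \ldots, a_k\}$ acts
  geometrically on it.  For large $k$ this centralizer is $Z_G(A)$, so
  we may pass to the intersection.
\end{proof}

Let $A < G$ be free abelian of rank $n$ and let $A_\R = A \otimes \R$.
The restriction of $\ell$ to $A$ is homogeneous and subadditive, and it
is proper by Proposition~\ref{prop:min}.  So it extends to a norm
$\|\cdot\|$ on $A_\R$, the \emph{stable norm}.

\begin{thm}[Hoda \cite{Hoda}]
  \label{thm:hoda}
  If $A$ has finite index in $Z_G(A)$ then $(A_\R,\|\cdot\|)$ is
  linearly isometric to $\R^n$ with the supremum norm.
\end{thm}

Indeed, in this case $A$ acts geometrically on the injective space
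$\Min(A)$, whose asymptotic cones are therefore isometric to
$(A_\R,\|\cdot\|)$.  Hoda proves that if a virtually nilpotent group
acts geometrically on a coarsely injective space then the asymptotic
cones of that space are isometric to $\R^n$ with the supremum norm, for
some $n$ \cite[Section~6]{Hoda}.  The Mazur--Ulam Theorem provides a
linear isometry.

A nonzero vector in a normed space is \emph{smooth} if the norm is
differentiable there and is \emph{singular} otherwise.

\begin{lem}
  \label{lem:cube}
  Let $v$ be a nonzero vector in $\R^n$ with the supremum norm.  There
  is at most one linear hyperplane $\Pi$ containing $v$ such that all
  points of $\Pi$ near $v$ are singular.  If $\Pi$ exists then the
  restriction of the norm to $\Pi$ is linear near $v$.
\end{lem}
\begin{proof}
  We may assume that $v_1 = \cdots = v_k = 1$ and that $|v_j| < 1$ for
  $j > k$.  Near $v$ the norm is $\max\{x_1, \ldots, x_k\}$, and a
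  point is singular exactly when this maximum is attained more than
  once.  So $\Pi$ is one of the hyperplanes $\{x_i = x_j\}$ with
  $i < j \le k$, say $\{x_1 = x_2\}$.  If $k \ge 3$ then slightly
  increasing the third coordinate of $v$ gives a smooth point of $\Pi$.
  Hence $k = 2$, and both assertions follow.
\end{proof}

\section{Central elements and homomorphisms}
\label{sec:split}

In this section we associate a pseudometric to a central element of an
injective group and use it to prove Theorem~\ref{main:split}.  The
definition is analogous to that of Mather's pseudometric in Lagrangian
dynamics \cite{Mather}.

Let $G$ act geometrically on an injective space $X$ and let $z \in G$
be central of infinite order.  By Proposition~\ref{prop:min} we may
assume that $X = \Min(\gen{z})$.  Let $\tau = \ell(z) > 0$.  The
sequence $d(x,z^ny) - n\tau$ is nonincreasing and is bounded below by
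$-d(x,y)$, so we may define
\[ b(x,y) = \lim_{n \to \infty} \bigl(d(x,z^ny) - n\tau\bigr)
  \qquad\text{and}\qquad \sigma(x,y) = b(x,y) + b(y,x). \]
The function $b$ is $G$-invariant and satisfies the triangle
inequality.  Moreover $|b| \le d$ and $b(x,zy) = b(x,y) + \tau$.  So
$\sigma$ is a $G$-invariant pseudometric with $\sigma \le 2d$.  The
\emph{fiber} of $x$ is the closed $z$-invariant set
$F_x = \{y : \sigma(x,y) = 0\}$.

\begin{lem}
  \label{lem:fiber}
  Any two points of $F_x$ are joined by a geodesic of $X$ contained in
  $F_x$.  For all $y \in X$ we have $d(y,F_x) \le \sigma(x,y)/2$.  In
  particular, any two fibers are at finite Hausdorff distance.
\end{lem}
\begin{proof}
  Let $(y_i,r_i)_i$ be a finite compatible family such that
  \begin{equation}
    \label{eq:fiber}
    b(x,y_i) + b(y_j,x) \le r_i + r_j \qquad\text{for all $i$ and $j$.}
  \end{equation}
  We claim that $\bigcap_i B(y_i,r_i)$ meets $F_x$.  By
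  \eqref{eq:fiber} there is a $t$ with
  $b(x,y_i) - r_i \le t \le r_i - b(y_i,x)$ for all $i$.  Given
  $\epsilon > 0$, the balls
  \[ B(z^{-n}x, n\tau + t), \qquad B(z^nx, n\tau - t), \qquad
    B(y_i, r_i + \epsilon) \]
  form a compatible family for large $n$.  A point $p$ in their
  intersection satisfies $b(x,p) \le t$ and $b(p,x) \le -t$, so
  $p \in F_x$.  Since $X$ is proper, the claim follows on letting
  $\epsilon \to 0$.

  The claim for the single ball $B\bigl(y,\sigma(x,y)/2\bigr)$ gives
  the bound on $d(y,F_x)$.  If $y_1,y_2 \in F_x$ then
  \[ b(x,y_i) + b(y_j,x) \le b(x,y_j) + b(y_j,y_i) + b(y_j,x)
    = b(y_j,y_i) \le d(y_1,y_2), \]
  so the claim provides a midpoint of $y_1$ and $y_2$ in $F_x$.  As
  $F_x$ is complete, it contains a geodesic from $y_1$ to $y_2$.
\end{proof}

The next lemma is where local compactness is essential.

\begin{lem}
  \label{lem:hom}
  Let $N < G$ be a subgroup that contains $z$ and has a
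  $\sigma$-bounded orbit.  Then there is a homomorphism
  $\phi \colon N \to \R$ with $\phi(z) = \ell(z)$ and $|\phi| \le \ell$.
\end{lem}
\begin{proof}
  Let $Q$ be the metric quotient of $(X,\sigma)$ and let $o \in X$.  By
  Lemma~\ref{lem:fiber}, the ball of radius $r$ about the image of $o$
  in $Q$ is contained in the image of the compact set $B(o,r/2)$.  So
  $Q$ is proper, and the closure $K \subseteq Q$ of an $N$-orbit is
  compact.  The isometry group of $K$ is compact, so $K$ carries an
  $N$-invariant probability measure $\mu$.

  For $x \in X$ and $g \in N$ let $\beta_x(g) = b(x,go) - b(x,o)$.  The
  triangle inequality gives
  $|\beta_x(g) - \beta_{x'}(g)| \le \sigma(x,x')$, so
  $x \mapsto \beta_x(g)$ descends to a continuous function on $Q$.  Let
  $\phi(g)$ be its integral with respect to $\mu$.  Since
  $\beta_x(gh) = \beta_x(g) + \beta_{g^{-1}x}(h)$, the map $\phi$ is a
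  homomorphism.  We have $\beta_x(z) = \tau$, so $\phi(z) = \ell(z)$.
  Finally $|\phi(g^n)| \le d(o,g^no)$ for all $n$, so
  $|\phi(g)| \le \ell(g)$.
\end{proof}

\begin{lem}
  \label{lem:smooth}
  Let $A < G$ be a finitely generated free abelian subgroup containing
  $z$, and let $o \in \Min(A)$.  If $z$ is smooth in $A_\R$ then $A$
  preserves $F_o$.
\end{lem}
\begin{proof}
  For $a \in A$, the number
  $b(o,ao) = \lim_n \bigl(\|nz + a\| - \|nz\|\bigr)$ is the derivative
  of the norm at $z$ in the direction $a$.  This is linear in $a$, so
  $\sigma(o,ao) = b(o,ao) + b(o,a^{-1}o) = 0$.
\end{proof}

\begin{thm}
  \label{thm:split}
  Let $G$ act geometrically on an injective space $X$.  Let $C < A$ be
  finitely generated free abelian subgroups such that $C$ is central,
  $G/C$ is nonelementary hyperbolic and $A/C$ is infinite.  If
  $z \in C$ is smooth in $A_\R$ then there is a homomorphism
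  $\phi \colon G \to \R$ with $\phi(z) = \ell(z)$ and $|\phi| \le \ell$.
\end{thm}
\begin{proof}
  Replace $X$ by $\Min(C)$ and choose $o \in \Min(A)$.  By
  Lemma~\ref{lem:smooth}, the fiber $F = F_o$ is $A$-invariant.  The
  group $G/C$ acts geometrically on the geodesic space $X/C$, which is
  therefore hyperbolic.  Since $F$ is $C$-invariant, the distance
  between two points of $F/C$ is realized by a pair of lifts in $F$.
  So, by Lemma~\ref{lem:fiber}, any two points of $F/C$ are joined by a
  geodesic of $X/C$ contained in $F/C$.  Thus $F/C$ is quasiconvex.

  The limit set of $F/C$ is nonempty because $A/C$ is infinite.  It is
  $G$-invariant because each $gF = F_{go}$ is at finite Hausdorff
  distance from $F$.  A nonelementary hyperbolic group acts minimally
  on its boundary, so this limit set is the whole boundary.  By
  quasiconvexity, every biinfinite geodesic of $X/C$ lies in a uniform
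  neighborhood of $F/C$.  By cocompactness, every point of $X/C$ is
  uniformly close to such a geodesic.  Hence $F$ is coarsely dense in
  $X$, the pseudometric $\sigma$ is bounded and Lemma~\ref{lem:hom}
  applies to $G$.
\end{proof}

We will apply Theorem~\ref{thm:split} in the following form.

\begin{cor}
  \label{cor:wall}
  Let $G$ act geometrically on an injective space.  Let $C < A$ be free
  abelian subgroups of ranks $n-1$ and $n$ such that $A$ has finite
  index in $Z_G(A)$ and $Z_G(C)/C$ is nonelementary hyperbolic.  Let
  $z \in C$ be a nontrivial element on which every homomorphism
  $Z_G(C) \to \R$ vanishes.  Then all points of $C_\R$ near $z$ are
  singular in $A_\R$.
\end{cor}
\begin{proof}
  Suppose not.  By Theorem~\ref{thm:hoda} the smooth points of $A_\R$
  form an open cone, so there are a smooth $z' \in C$ and a $k > 0$
  with $\|z - z'/k\| < \|z'/k\|$.  Apply Theorem~\ref{thm:split} to
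  $z'$ and the action of $Z_G(C)$ on $\Min(C)$.  The resulting
  homomorphism $\phi$ induces a linear functional of norm at most $1$
  on $A_\R$.  So $\phi(z) \ge \|z'/k\| - \|z - z'/k\| > 0$, a
  contradiction.
\end{proof}

\section{Central extensions of hyperbolic groups}
\label{sec:hyp}

In this section we prove that extensions of hyperbolic groups are
Helly.  We use a function $f$ of the kind introduced by Neumann and
Reeves to prove that these groups are biautomatic \cite{NR}.  The
finiteness statement in Lemma~\ref{lem:types} is a weighted version of
Cannon's argument on cone types \cite{Cannon}.

Let $E$ be an extension of a hyperbolic group $H$.  Fix a finite
symmetric generating set $S$ of $H$ and a finite symmetric set
$\tilde S \subset E$ projecting onto $S$.  Let $|g|$ denote the word
length of $\bar g$ and let
$\kappa(g,h) = \frac12\bigl(|g| + |h| - |gh|\bigr)$.  By the linear
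isoperimetric inequality there is a positive integer $\lambda$ such
that $|k| \le \lambda \len(w)$ whenever a word $w$ over $\tilde S$
represents $c^k$.  So the minimum
\[ f(g) = \min\{2\lambda \len(w) + k : g = wc^k\} \]
exists for every $g \in E$.  We have $f(1) = 0$ and
\begin{equation}
  \label{eq:f}
  f(gc) = f(g) + 1, \quad f(gh) \le f(g) + f(h), \quad
  f(g) + f(g^{-1}) \ge 2\lambda|g|.
\end{equation}
Define
\[ \Delta(g,h) = f(g) + f(h) - f(gh) \qquad\text{and}\qquad
  q(g) = f(g) - f(g^{-1}). \]
Then $\Delta \ge 0$, $q(g^{-1}) = -q(g)$ and $q(gc) = q(g) + 2$.

\begin{lem}
  \label{lem:types}
  The following hold.
  \begin{enumerate}
  \item $\Delta(g,h)$ is bounded above in terms of $\kappa(g,h)$, and
    conversely.
  \item $q$ is a quasimorphism, that is, $q(gh) - q(g) - q(h)$ is
    bounded.
  \item For each $n$, as $g$ ranges over $E$, only finitely many
    functions $\min\{n,\Delta(g,\cdot)\}$ and
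    $\min\{n,\Delta(\cdot,g)\}$ occur.
  \end{enumerate}
\end{lem}
\begin{proof}
  Call a word \emph{optimal} if it realizes the minimum defining some
  $f(g)$.  Comparison with a word projecting to a geodesic shows that
  such a word has length at most $3|g|$.  Subwords of optimal words are
  optimal, so optimal words project to uniform quasigeodesics.  By the
  Morse Lemma, for each $r$ there is a finite set $V_r \subset E$ such
  that $f(gh) = \min_{v \in V_r}\bigl(f(gv) + f(v^{-1}h)\bigr)$
  whenever $\kappa(g,h) \le r$.  That is,
  \begin{equation}
    \label{eq:local}
    \Delta(g,h) = \max_{v \in V_r}
    \Bigl(\bigl(f(g) - f(gv)\bigr) + \bigl(f(h) - f(v^{-1}h)\bigr)\Bigr).
  \end{equation}
  By subadditivity both differences are bounded in terms of $r$.  This
  proves the first half of (1).

  Given any $g$ and $h$, hyperbolicity lets us write $g = xy$ and
  $h = y^{-1}w$, where $|y| = \lfloor\kappa(g,h)\rfloor$ and where
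  $\kappa(x,y)$, $\kappa(y^{-1},w)$ and $\kappa(x,w)$ are uniformly
  bounded.  By what we have just shown, both $\Delta(g,h)$ and
  $\Delta(h^{-1},g^{-1})$ equal $f(y) + f(y^{-1}) + O(1)$.  Together
  with \eqref{eq:f} this completes (1).  It also gives (2), since
  \begin{equation}
    \label{eq:q}
    q(gh) = q(g) + q(h) - \Delta(g,h) + \Delta(h^{-1},g^{-1}).
  \end{equation}

  For (3), choose $r$ such that $\Delta(g,h) < n$ implies
  $\kappa(g,h) \le r$.  Let $\delta$ be a hyperbolicity constant for
  Gromov products in $H$ and let $r' > r + \delta$ be an integer.
  Suppose that $\bar g$ and $\bar g'$ are equal or have geodesic
  representatives ending in the same $r'$ letters.  If one of
  $\kappa(g,h)$ and $\kappa(g',h)$ is at most $r$ then both are at most
  $r'$.  Suppose also that $f(g) - f(gv) = f(g') - f(g'v)$ for all
  $v \in V_{r'}$.  Then \eqref{eq:local} gives
  $\min\{n,\Delta(g,\cdot)\} = \min\{n,\Delta(g',\cdot)\}$.  There are
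  only finitely many possibilities for these data.  The other case is
  symmetric.
\end{proof}

\begin{prop}
  \label{prop:helly}
  Every extension $E$ of a hyperbolic group $H$ is Helly.
\end{prop}
\begin{proof}
  Let $p(\bar g,\bar h) = \frac12\bigl(f(g^{-1}h) + f(h^{-1}g)\bigr)$
  and let
  \[ \rho(g,h) = \max\{f(g^{-1}h), f(h^{-1}g)\}
    = p(\bar g,\bar h) + \tfrac12|q(g^{-1}h)|. \]
  By \eqref{eq:f}, $p$ is a left-invariant metric on $H$ and $\rho$ is
  a left-invariant integer-valued metric on $E$ with finite balls.  Let
  $\Gamma$ be the Helly graph associated to $(E,\rho)$ by
  Theorem~\ref{thm:hull}.  We show that $E$ acts geometrically on
  $\Gamma$.

  By Lemma~\ref{lem:types}(1), the metric $p$ is additive along word
  geodesics up to a bounded error.  So $p$ is roughly geodesic and, by
  the tree approximation of quadruples in $H$, it is hyperbolic.  By
  Lemma~\ref{lem:types}(2), the map $g \mapsto (\bar g, q(g)/2)$ is a
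  rough isometry from $(E,\rho)$ to the $\ell^1$-product
  $(H,p) \times \R$.  So, by Lemma~\ref{lem:hyp}, the space $(E,\rho)$
  is coarsely injective with some constant $\delta$.  For any vertex
  $e$ of $\Gamma$ the family $(x,e(x))_{x \in E}$ is compatible.  Hence
  there is a $y \in E$ with $\rho(x,y) \le e(x) + \delta$ for all $x$,
  that is, with $e(y) \le \delta$.  The set of such $y$ has diameter at
  most $2\delta$, so the stabilizer of $e$ is finite.  Both
  cocompactness and local finiteness will now follow once we show that,
  for each integer $n$, only finitely many vertices $e$ satisfy
  $e(1) \le n$.

  For such an $e$, the function $\epsilon = e - \rho(1,\cdot)$ takes
  integer values in $[-n,n]$ and satisfies
  \[ \epsilon(y) = \max_{x \in E}\bigl(-\epsilon(x) - \theta_y(x)\bigr),
    \quad\text{where}\quad
    \theta_y(x) = \rho(1,x) + \rho(1,y) - \rho(x,y). \]
  A term with $\theta_y(x) > 2n$ cannot attain the maximum.  So
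  $\epsilon(y) = \epsilon(y')$ whenever
  $\min\{2n+1,\theta_y\} = \min\{2n+1,\theta_{y'}\}$.  Now
  $\theta_y(x)$ is the smaller of the two sums
  \begin{gather*}
    \Delta(x^{-1},y) + \bigl(\rho(1,x) - f(x^{-1})\bigr)
    + \bigl(\rho(1,y) - f(y)\bigr), \\
    \Delta(y^{-1},x) + \bigl(\rho(1,x) - f(x)\bigr)
    + \bigl(\rho(1,y) - f(y^{-1})\bigr),
  \end{gather*}
  in which all summands are nonnegative integers.  By
  Lemma~\ref{lem:types}(3), only finitely many functions
  $\min\{2n+1,\theta_y\}$ occur.  So there is a finite partition of $E$
  on whose parts every such $\epsilon$ is constant, and there are only
  finitely many $\epsilon$.
\end{proof}

\section{Coarsely Helly graphs from central extensions}
\label{sec:graphs}

In this section we construct graphs that are roughly isometric to the
$\ell^\infty$-product of a Cayley graph and a line, with the line
coordinate given by a quasimorphism.  We need the quasimorphism to be
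computable by a finite automaton along geodesics, much as for the
combable functions of Calegari and Fujiwara \cite{CF}.

Let $S$ be a finite symmetric generating set of $B$.  An extension $E$
of $B$ is \emph{regular} over $S$ if there are
\begin{itemize}
\item a quasimorphism $q \colon E \to \Z$ with $q(g^{-1}) = -q(g)$ and
  $q(gc) = q(g) + 1$, and
\item a prefix-closed regular language $L$ over a finite set of lifts
  of elements of $S$,
\end{itemize}
such that the words of $L$ project to geodesic words, these represent
every element of $B$, and $q$ vanishes on every element represented by
a word of $L$.

\begin{lem}
  \label{lem:reghyp}
  If $E$ is an extension of a hyperbolic group $H$ then $E[2]$ is
  regular over every finite symmetric generating set of $H$.
\end{lem}
\begin{proof}
  Let $c'$ be the adjoined square root of $c$.  Extend the
  quasimorphism $q$ of Section~\ref{sec:hyp} to $E[2]$ by
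  $q(gc') = q(g) + 1$.  Each $a \in H$ has a unique lift
  $s(a) \in E[2]$ with $q(s(a)) = 0$.  Let $L$ consist of the words
  $t_1 \cdots t_n$ with $t_i = s(a_{i-1})^{-1}s(a_i)$, where
  $1 = a_0, a_1, \ldots, a_n$ is a geodesic in $H$.  We only need to
  check that $L$ uses finitely many letters and is regular.

  The continuations in $L$ of a word representing $s(a)$ are determined
  by the cone $\{x \in H : |ax| = |a| + |x|\}$ and by the function
  $x \mapsto s(a)^{-1}s(ax)$ on this cone.  There are finitely many
  cones \cite{Cannon}.  If $g,h \in E$ lift $a$ and $x$ then
  $s(a)^{-1}s(ax) = h\,(c')^{q(g) - q(gh)}$.  For $x$ in the cone, both
  $\Delta(g,h)$ and $\Delta(h^{-1},g^{-1})$ are uniformly bounded by
  Lemma~\ref{lem:types}(1).  So, by \eqref{eq:q} and
  Lemma~\ref{lem:types}(3), only finitely many functions occur.  Hence
  the alphabet is finite, and $L$ is regular by the Myhill--Nerode
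  Theorem.
\end{proof}

\begin{lem}
  \label{lem:regclosed}
  For $i = 1,2$, let $E_i$ be an extension of $B_i$ that is regular
  over a generating set $S_i$ with coarsely Helly Cayley graph.  Then
  $E_1 \circ E_2$ and $E_1 *_{\gen{c}} E_2$ have the same property.
\end{lem}
\begin{proof}
  Let $q_i$ and $L_i$ witness the regularity of $E_i$.  Generate
  $B_1 \times B_2$ by the nontrivial elements of
  $(S_1 \cup \{1\}) \times (S_2 \cup \{1\})$.  The word metric is the
  $\ell^\infty$-product metric, so it is coarsely injective.  Let
  $q(g_1g_2) = q_1(g_1) + q_2(g_2)$ for $g_i \in E_i$.  Let $L$ consist
  of the letterwise products of a word of $L_1$ and a word of $L_2$,
  the shorter being padded at its end with the identity.  These have
  the required properties.

  Generate $B_1 * B_2$ by $S_1 \cup S_2$.  The Cayley graph is coarsely
  Helly by Lemma~\ref{lem:tree}.  Write an element of the amalgam as
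  $g_1 \cdots g_k c^m$, with the $g_j$ alternately in
  $E_1 \setminus \gen{c}$ and $E_2 \setminus \gen{c}$.  Let its value
  under $q$ be $m$ plus the sum of the values of the $q_i$ on the
  $g_j$, as for Rolli's split quasimorphisms \cite{Rolli}.  This is
  well defined since the $g_j$ are unique up to powers of $c$.  When two
  elements are multiplied, some pairs of syllables cancel to powers of
  $c$ and at most one further pair is merged.  The cancellations cause
  no error, because $q_i(g^{-1}c^j) = j - q_i(g)$.  So $q$ is a
  quasimorphism.  Let $L$ consist of the concatenations of nonempty
  words taken alternately from $L_1$ and $L_2$.
\end{proof}

\begin{prop}
  \label{prop:graph}
  Let $E$ be an extension of $B$ that is regular over a generating set
  $S$ with coarsely Helly Cayley graph.  Then $E$ acts geometrically on
  a locally finite coarsely Helly graph, freely on its vertices.
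\end{prop}
\begin{proof}
  Let $D$ be a positive integer bounding $|q(gh) - q(g) - q(h)|$ and
  let $R = 4D$.  Take a finite automaton for $L$ in which every state
  is accepting and is reachable from the initial state.  Add a loop
  labeled $1$ at each state.  The label of any directed path has the
  form $g^{-1}h$ with $q(g) = q(h) = 0$, so $|q| \le D$ on such labels.

  Let $\Gamma$ be the graph whose vertices are the pairs $(g,\alpha)$,
  with $g \in E$ and $\alpha$ a state, and which has the following
  edges.
  \begin{itemize}
  \item For each transition from $\alpha$ to $\alpha'$ with label $t$
    and each $k \in \{0, \ldots, R\}$, a \emph{rising edge} from
    $(g,\alpha)$ to $(gtc^k,\alpha')$.
  \item For all states $\alpha$ and $\alpha'$, a \emph{level edge}
    between $(g,\alpha)$ and $(g,\alpha')$.
  \end{itemize}
  All edges may be traversed in both directions.  Loops and multiple
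  edges do not affect the metric and may be discarded at the end.  The
  graph is locally finite and $E$ acts freely on its vertices with
  finitely many orbits.  We claim that
  \begin{equation}
    \label{eq:dist}
    d_\Gamma\bigl((g,\alpha),(h,\alpha')\bigr)
    = \max\Bigl\{|\bar g^{-1}\bar h|,\, \frac{|q(g^{-1}h)|}{R}\Bigr\} + O(1).
  \end{equation}
  After exchanging the two vertices we may assume that
  $m = q(g^{-1}h) \ge 0$.

  We have $g^{-1}h = wc^m$ for some $w \in L$.  Take a level edge to
  the initial state, read $w$ along rising edges, continue along rising
  edges that come from the added loops if necessary, and finish with a
  level edge.  Each rising edge can supply up to $R$ of the $m$ factors
  of $c$.  This proves the upper bound in \eqref{eq:dist}.

  Conversely, consider a path of length $n$ from $(g,\alpha)$ to
  $(h,\alpha')$.  Projecting to $B$ gives $n \ge |\bar g^{-1}\bar h|$.
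  Suppose that $j$ of its steps are level edges or rising edges
  traversed backwards.  The remaining steps form at most $j+1$ runs of
  rising edges traversed forwards.  This expresses $g^{-1}h$ as a
  product of at most $2j+1$ factors.  A run of length $l$ gives a
  factor with $q \le Rl + D$, and each of the $j$ other steps gives a
  factor with $q \le D$.  So
  \[ m \le R(n-j) + (2j+1)D + 2jD = Rn + D, \]
  which proves the lower bound.

  By \eqref{eq:dist}, the map $(g,\alpha) \mapsto (\bar g, q(g)/R)$ is
  a rough isometry from the vertex set of $\Gamma$ to the
  $\ell^\infty$-product $B \times \R$.  So $\Gamma$ is coarsely Helly.
\end{proof}

\begin{cor}
  \label{cor:coarse}
  Let $E$ be obtained from extensions of hyperbolic groups by finitely
  many central products and amalgams over $\gen{c}$.  Then $E$ is
  coarsely Helly.  Moreover, for some free group $F$ of finite rank,
  $E * F$ has a finite generating set with coarsely Helly Cayley graph.
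\end{cor}
\begin{proof}
  By Lemmas~\ref{lem:hyp}, \ref{lem:reghyp} and~\ref{lem:regclosed},
  Proposition~\ref{prop:graph} applies to $E[2]$.  So the index two
  subgroup $E$ acts geometrically on a locally finite coarsely Helly
  graph $\Gamma$, freely on its vertices.

  Let $v_0, \ldots, v_k$ represent the $E$-orbits of vertices, let $F$
  be free on $x_1, \ldots, x_k$ and let $x_0 = 1$.  Identify the vertex
  $gv_i$ with $gx_i \in E * F$.  Consider the finite set of elements
  $x_i^{-1}gx_j$ such that $v_i$ is adjacent to $gv_j$.  The Cayley
  graph of $E * F$ with respect to this set is the union of the
  translates of $\Gamma$, one for each left coset of $E$.  The
  incidence graph of vertices and translates is the Bass--Serre tree of
  the splitting of $E * F$ with two vertices, carrying $E$ and the
  trivial group, joined by $k+1$ edges.  So this Cayley graph is
  connected and Lemma~\ref{lem:tree} applies to it.
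\end{proof}

\section{Coarsely Helly groups that are not Helly}
\label{sec:main}

In this section we prove Theorems~\ref{main:products}
and~\ref{main:amalgam}.  In both proofs Corollary~\ref{cor:wall} shows
that a twisted extension forces a hyperplane of singular vectors
through the central direction.  In the first proof we obtain two such
hyperplanes, contradicting Lemma~\ref{lem:cube}.  In the second we
obtain one, and we use the smoothness of the norm along it to untwist
the other factor of the amalgam.

\begin{thm}
  \label{thm:products}
  Let $E_1, \ldots, E_m$ be extensions of hyperbolic groups
  $H_1, \ldots, H_m$ and let $E = E_1 \circ \cdots \circ E_m$.  Then
  $E$ is coarsely Helly.  Moreover, the following are equivalent.
  \begin{enumerate}
  \item $E$ is Helly.
  \item Some finite index subgroup of $E$ is injective.
  \item At most one of the $E_i$ is twisted.
  \end{enumerate}
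\end{thm}
\begin{proof}
  The first assertion is contained in Corollary~\ref{cor:coarse}.
  Since Helly groups are injective \cite{CCGHO}, we have
  $(1) \Rightarrow (2)$.

  We prove $(2) \Rightarrow (3)$.  Suppose that $E_1$ and $E_2$ are
  twisted and that a finite index subgroup $G < E$ acts geometrically
  on an injective space.  Let $z \in G$ be a nontrivial power of $c$.
  For each $i$ with $H_i$ infinite, choose $h_i \in E_i \cap G$ whose
  image in $H_i$ has infinite order.  Then $z$ and the $h_i$ form a
  basis of a free abelian subgroup $A$.  In a hyperbolic group, an
  element of infinite order generates a finite index subgroup of its
  centralizer.  So $A$ has finite index in $Z_G(A)$.

  For $j = 1,2$ let $C_j$ be generated by the basis elements other than
  $h_j$.  For the same reason, $Z_G(C_j)$ contains $(E_j \cap G)C_j$
  with finite index.  So $Z_G(C_j)/C_j$ agrees with $H_j$ up to finite
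  index subgroups and finite kernels, and is nonelementary hyperbolic.
  By Lemma~\ref{lem:transfer}, every homomorphism $Z_G(C_j) \to \R$
  vanishes on $z$.  By Corollary~\ref{cor:wall}, the distinct
  hyperplanes $(C_1)_\R$ and $(C_2)_\R$ of $A_\R$ both consist of
  singular vectors near $z$.  This contradicts Theorem~\ref{thm:hoda}
  and Lemma~\ref{lem:cube}.

  Finally we prove $(3) \Rightarrow (1)$.  Suppose that $E_i$ is not
  twisted for $i \ge 2$.  As these groups are finitely generated, there
  are a positive integer $N$ and homomorphisms
  $\phi_i \colon E_i \to \Z$ with $\phi_i(c) = N$ for $i \ge 2$.  Let
  $c'$ be the adjoined root in $E_1[N]$.  The map
  \[ g_1 \cdots g_m \mapsto
    \bigl(g_1 (c')^{\phi_2(g_2) + \cdots + \phi_m(g_m)},
    \bar g_2, \ldots, \bar g_m\bigr) \]
  embeds $E$ as a subgroup of index $N$ in
  $E_1[N] \times H_2 \times \cdots \times H_m$.  The first factor is
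  Helly by Proposition~\ref{prop:helly} and the others are Helly
  because they are hyperbolic.  So the product is Helly, and so is its
  finite index subgroup $E$.
\end{proof}

\begin{cor}
  Let $S_1$ and $S_2$ be closed orientable hyperbolic surfaces.
  Consider the circle bundle over $S_1 \times S_2$ whose Euler class is
  the sum of nonzero classes pulled back from $S_1$ and from $S_2$.
  The fundamental group of this closed aspherical $5$-manifold is
  coarsely Helly but is not virtually Helly.
\end{cor}

Let $\Sigma$ be the fundamental group of a closed orientable hyperbolic
surface and let $U$ be the fundamental group of its unit tangent
bundle.  Then $U$ is a torsion-free twisted extension of $\Sigma$.  Let
$U'$ be a second copy of $U$, with quotient $\Sigma'$, and let
\[ M = (U \times \Z) *_{\gen{c}} U'. \]
This is an extension of $B = (\Sigma \times \Z) * \Sigma'$.

\begin{thm}
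  \label{thm:amalgam}
  For some free group $F$ of finite rank, the torsion-free group
  $G = M * F$ has the following properties.
  \begin{enumerate}
  \item $G$ is an amalgam of two Helly groups over an infinite cyclic
    subgroup.
  \item $G$ has a finite generating set with coarsely Helly Cayley
    graph.
  \item No finite index subgroup of $G$ is injective.
  \end{enumerate}
\end{thm}
\begin{proof}
  The group $U \times \Z$ is the central product of $U$ with the
  trivial extension of $\Z$.  So Corollary~\ref{cor:coarse} applies to
  $M$ and provides an $F$ for which (2) holds.  We have
  $G = \bigl((U \times \Z) * F\bigr) *_{\gen{c}} U'$.  The group $U$ is
  Helly by Proposition~\ref{prop:helly}, and direct and free products
  of Helly groups are Helly \cite{CCGHO}.  This proves (1).

  Suppose that (3) fails.  The centralizer in $G$ of any nontrivial
  power of $c$ is $M$.  So, by Proposition~\ref{prop:min}, a finite
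  index subgroup $M_0 < M$ acts geometrically on an injective space
  $X$.  Let $z$ generate $M_0 \cap \gen{c}$.  We may assume that
  $X = \Min(\gen{z})$.  Let $t \in M_0$ be a nontrivial element of the
  factor $\Z$ of $U \times \Z$ and let $h \in U \cap M_0$ have
  nontrivial image in $\Sigma$.  Let $C = \gen{z,t}$ and
  $A = \gen{z,t,h}$.

  We first show that $z$ is smooth in $C_\R$.  The centralizer of
  $\bar t$ in the free product $B$ is $\Sigma \times \Z$, so
  $Z_{M_0}(C) = (U \times \Z) \cap M_0$.  It follows that
  $Z_{M_0}(C)/C$ is nonelementary hyperbolic and that $A$ has finite
  index in $Z_{M_0}(A)$.  By Lemma~\ref{lem:transfer}, every
  homomorphism $Z_{M_0}(C) \to \R$ vanishes on $z$.  So, by
  Corollary~\ref{cor:wall}, all points of $C_\R$ near $z$ are singular
  in $A_\R$.  By Theorem~\ref{thm:hoda} and Lemma~\ref{lem:cube}, the
  restriction of the norm to $C_\R$ is linear near $z$, as required.

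  Let $\sigma$ be the pseudometric on $X$ associated to $z$ and choose
  $o \in \Min(C)$.  By Lemma~\ref{lem:smooth}, the fiber $F_o$ contains
  $t^no$ for all $n$.  We claim that the orbit $(U' \cap M_0)o$ is
  $\sigma$-bounded.  The finite index subgroup $M_0/\gen{z}$ of $B$
  acts geometrically on $X/\gen{z}$.  So there is a $z$-invariant map
  $\pi \colon X \to B$ that induces a quasi-isometry $X/\gen{z} \to B$
  and satisfies $\pi(go) = \bar g$ for $g \in M_0$.  Here $B$ has the
  word metric of a finite generating set contained in the union of its
  two free factors.

  Let $g \in U' \cap M_0$ with $\bar g \neq 1$.  The points $gt^no$ lie
  in $F_{go}$, so by Lemma~\ref{lem:fiber} there are points
  $p_n \in F_o$ with $d(p_n, gt^no)$ bounded independently of $n$.  In
  the Cayley graph of $B$, the vertex $\bar g \in \Sigma'$ separates
  $1$ from $\bar g\bar t^n$ for $n \ge 1$, and the distance from
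  $\bar g$ to $\bar g\bar t^n$ tends to infinity.  So $\bar g$
  separates $1$ from $\pi(p_n)$ for large $n$.  By
  Lemma~\ref{lem:fiber} there is a path in $F_o$ from $o$ to $p_n$.
  Its image under $\pi$ must come within a distance of $\bar g$ that
  depends only on the quasi-isometry constants of $\pi$.  Since $F_o$
  is $z$-invariant, $d(go,F_o)$ is bounded independently of $g$.  As
  $\sigma(o,go) \le 2d(go,F_o)$, the claim follows.

  By Lemma~\ref{lem:hom}, some homomorphism $U' \cap M_0 \to \R$ is
  nonzero on $z$.  Since $U'$ is twisted, this contradicts
  Lemma~\ref{lem:transfer}.
\end{proof}

\begin{cor}
  The class of Helly groups and the class of injective groups are not
  closed under amalgamation over infinite cyclic subgroups, and neither
  class contains every coarsely Helly group.
\end{cor}

\end{document}
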